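\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Exact optimization of the derivative expansion near four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We optimize the derivative expansion of the nonperturbative renormalization group over the whole space of
cutoff functions, for the Ising model in dimension $4-\eps$ at order $\eps^2$. At every order $\partial^{2n}$,
the error on $\eta$ has a sign that does not depend on the cutoff. This explains why the Principle of Minimal
Sensitivity selects the most accurate value. We solve this principle in closed form for all $n$: the cutoff
defined by $R_k/(q^2+R_k)=(1-q^2/k^2)_+^{n+1}$ is a solution, and its relative error on $\eta$ is exactly
$(-1)^{n+1}/\binom{2n+1}{n}$. At orders $\partial^2$, $\partial^4$ and $\partial^6$ we prove that it is the unique
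global optimum. With these cutoffs the $\eps^2$ coefficients of $\eta$, $\nu$ and $\omega$ converge like $4^{-n}$,
up to powers of $n$. No sequence of cutoffs makes $\eta$ converge faster than $(0.211)^n$.
\end{abstract}

\maketitle

\section{Introduction}

The effective average action method \cite{flow} turns Wilson's renormalization group (RG) \cite{wilson} into an
exact flow equation, which is usually solved by expanding in derivatives of the field. The truncated equation
remembers the cutoff function used to separate slow and fast modes, and the critical exponents acquire a spurious
dependence on it. Canet, Delamotte, Mouhanna and Vidal \cite{canet} showed numerically, for the three-dimensional
Ising model at order $\partial^2$, that the Principle of Minimal Sensitivity (PMS) \cite{stevenson} selects the
most accurate exponents within families of cutoffs with one or two parameters. The procedure has since been
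carried to orders $\partial^4$ \cite{canet4,depolsi} and $\partial^6$ \cite{balog}, and to families with more
parameters \cite{codello}.

These studies explore finitely many directions in a space of functions, and they judge accuracy by comparison
with other methods. Balog {\it et al.} \cite{balog} conjectured that each exponent has, at each order, a floor or
a ceiling that no optimized cutoff can pass. They left open both a proof and a construction of the optimal cutoff.
To our knowledge, neither has been given in any dimension once derivative terms are included.

We provide both for the anomalous dimension, at the leading order of the expansion in $\eps=4-d$. The truncation
error and the cutoff dependence are already present there, and they can be treated analytically at every order
in derivatives. We do not compute new exponents in $d=3$.

Section II fixes the notation. In section III we reduce the truncated flow to two functionals of the cutoff.
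Section IV reviews earlier optimizations and states our results. They are derived for the Local Potential
Approximation (LPA) in section V, for orders $\partial^2$ to $\partial^6$ in section VI, and for arbitrary order
in section VII.

\section{The effective average action and its cutoff}

With $t=\ln k$, the effective average action obeys \cite{flow}
\be
\partial_t\Gamma_k=\tfrac12{\rm Tr}\Big[\partial_tR_k\,\big(\Gamma_k^{(2)}+R_k\big)^{-1}\Big],\qquad
R_k(q)=Z_k\,q^2\,r(y),\qquad y=q^2/k^2,
\label{flow}
\ee
and $\eta=-\partial_t\ln Z_k$. We use dimensionless renormalized variables and describe the cutoff by
\be
C(y)=\frac{r(y)}{1+r(y)},\qquad h=1-C,\qquad f=-C',\qquad G=\frac{h}{y}.
\ee
Thus $G$ is the regularized massless propagator, and $\partial_tG=2C'$ at fixed $Z_k$.

A cutoff is called {\it admissible} at order $\partial^{2n}$, $n\ge1$, if:
\begin{itemize}
\item $C$ is nonincreasing, which means $\partial_tR_k\ge0$ at fixed $Z_k$;
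\item $C$ is smooth near $y=0$, with $C(0)=1$ and $C'(0)<0$, so that $R_k(0)$ is finite;
\item $C$ has $n-1$ continuous derivatives and a piecewise continuous $n$-th derivative, and $C$ and these
derivatives decay faster than any power.
\end{itemize}
For the LPA we use the same class as for $n=1$. The usual exponential and compactly supported cutoffs
\cite{canet,balog} are admissible. Note that $f$ is a probability density. The rescaling $C(y)\to C(\lambda y)$
only redefines $k$, and uniqueness is always meant up to it. We shall need the integrals
\be
M_j=\int_0^\infty y^j\,C\,dy,\qquad N_j=\int_0^\infty y^j\big(C^{(j+1)}\big)^2dy .
\ee

\section{The truncated flow near four dimensions}

At order $\partial^{2n}$ one keeps all terms of $\Gamma_k$ with at most $2n$ derivatives, with their full field
dependence, and projects Eq.~(\ref{flow}) on them. The exponents at order $\eps^2$ follow from two iterations of
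this equation. Morris and Tighe \cite{mt} did this for particular cutoffs (see also \cite{morris}, and
\cite{osborn} for the Polchinski equation). We need the result for an arbitrary $C$.

\subsection{Loop expansion}

Let $V=u\phi^2/2+g\phi^4/4!$ and $w=V''$. We normalize $\Gamma$ and $\phi^2$ so that momentum integrals read
$\int_q=\int y\,dy$ in $d=4$. We solve the flow as a formal series in the number of loops,
\be
\Gamma=\int\Big[\tfrac12(\partial\phi)^2+V\Big]+\Gamma_1[V]+\Gamma_2[V]+\dots,\qquad
\partial_tV=-dV+\tfrac12(d-2+\eta)\phi V'+\beta_1+\beta_2+\dots
\ee
Assign dimensions $2,1,1$ to $u,\phi,\partial$. At each order, a monomial of dimension different from $4$ is
absorbed in $\Gamma_l$. The monomials of dimension $4$ cannot be absorbed, and they determine $\beta_l$ and $\eta$.

Let $G_w=(G^{-1}+w)^{-1}$, and let a dot denote $\partial_t$ acting on the cutoff only. The LPA threshold
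function $\ell(w)=\frac12\int_q\dot R\,G_w$ satisfies, in $d=4$,
\be
\ell'(w)=\tfrac12\int_q\dot G_w=-M_0+w-Tw^2+\dots,\qquad T=\int_0^\infty yG^3dy .
\ee
The potential part $U_1(w)$ of $\Gamma_1$ solves $\beta_1=\ell+2wU_1'-4U_1$. Hence $\beta_1=w^2/2$ and
$U_1'=-M_0/2+Tw^2/2+\dots$ For $d\neq4$, $\beta_1$ is multiplied by a constant $1+O(\eps)$, which we absorb in
the normalization of $\Gamma$ and $\phi^2$. The two-loop terms can then be evaluated in $d=4$.

The derivative terms of $\Gamma_1$ are those of $\frac12{\rm Tr}\ln(G^{-1}+V'')$, kept up to order
$\partial^{2n}$. In a uniform field this gives
\be
\Gamma_1^{(2)}(q)=U_1'V''''+U_1''V'''^2-\tfrac12V'''^2\,[B_w(q)-B_w(0)]_n,\qquad B_w(q)=\int_pG_w(p)G_w(p+q),
\ee
where $[\,\cdot\,]_n$ is the Taylor polynomial of degree $n$ in $y$. Then $\beta_2$ is the dimension-4 part of
$\frac12\int_q\dot G_w\Gamma_1^{(2)}-U_1'\,\partial_\phi^2\beta_1$, that is, of
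\be
V''''\,U_1'(\ell'-w)+V'''^2(\ell'U_1''-U_1')-\tfrac14V'''^2\int_q\dot G_w\,[B_w(q)-B_w(0)]_n .
\label{beta2}
\ee
The first term has no $w^2$ coefficient, and the second contributes $-M_0T\,wV'''^2$. So
$\beta_2=-\frac12\kappa_n\,wV'''^2$ for some number $\kappa_n$. Writing $\eta=F_ng^2/6$, we have
\be
\partial_tg=(-\eps+2\eta)g+3g^2-6\kappa_ng^3,\qquad \partial_tu=(-2+\eta+g-\kappa_ng^2)u .
\ee
At the Wilson-Fisher fixed point, up to $O(\eps^3)$,
\be
\eta=\frac{F_n}{54}\,\eps^2,\qquad \frac1\nu=2-\frac\eps3-\frac{18\kappa_n+F_n}{162}\,\eps^2,\qquad
\omega=\eps-\frac{18\kappa_n-F_n}{27}\,\eps^2 .
\label{exponents}
\ee
The exact exponents \cite{wilson} correspond to $F=\kappa=1$.

Only one vertex of $\Gamma_1$ enters at two loops. It is therefore irrelevant here whether products of vertices
are truncated in momenta, as in \cite{balog}, or not. The field at which $Z_k$ is normalized is also irrelevant,
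since changing it multiplies $R_k$ by $1+O(\eps^2)$.

\subsection{The two functionals}

On radial functions the four-dimensional Laplacian is $4L$, with $LA=(yA)''$ and $Ly^j=j(j+1)y^{j-1}$. The
coefficient of $y^j$ in $\int_pA(p)G(p+q)$ is therefore $\int yA\,L^jG\,dy/[j!(j+1)!]$. For $j\ge1$,
\be
L^jG=-\partial_y^j\big(y^{j-1}C^{(j)}\big),
\label{Lj}
\ee
as one checks on powers of $y$. Derivatives are taken in the sense of distributions. After $j$ integrations by
parts, the coefficient of $y^j$ in $B_0$ is
\be
b_j=\frac{(-1)^jN_{j-1}}{j!\,(j+1)!},\qquad j\ge1 .
\ee

At $\phi=u=0$, the $p^2$ coefficient of $\frac12\int_q\dot G\,\Gamma_1^{(4)}(p,-p,q,-q)$ is $-\eta$. This vertex
depends on $p$ through $-\frac12g^2[B_0(p+q)+B_0(p-q)]_n$, and the angular average of $B_0(p+q)$ is
$B_0+\frac12p^2LB_0+\dots$ Hence $\eta=\frac12g^2\int yC'\,L[B_0]_n\,dy$, which gives
\be
F_n=3\sum_{j=0}^{n-1}\frac{(-1)^j}{j!^2}\,M_jN_j .
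\label{F}
\ee
The $O(N)$ model gives the same integral times a group factor, so our results on $F_n$ hold for all $N$.

For $\kappa_n$, we insert $G_w=G-wG^2+\dots$ in the last term of (\ref{beta2}) and use
$\int_qy^j\dot G=-2(j+1)M_j$ and $\int_qy^j\partial_t(G^2)=-2j\int y^{j-1}(1-h^2)dy$, the latter for $j\ge1$.
This yields
\be
\kappa_n=\sum_{j=1}^nj\,b_j\int_0^\infty y^{j-1}(1-h^2)\,dy+2\int_0^\infty yG^2X\,dy,\qquad
X=\sum_{j=0}^n\frac{M_j}{j!^2}\,L^jG .
\label{kappa}
\ee
As a check, take $C=e^{-y}$. Then $F_n=1-(-1/2)^n$, and Eq.~(\ref{F}) and the first sum in (\ref{kappa})
reproduce term by term Eqs.~(44) and (43) of \cite{mt}.

Everything that follows is an exact statement about the functionals (\ref{F}) and (\ref{kappa}).

\section{Optimization and minimal sensitivity}

In the LPA, Litim's gap criterion leads to the cutoff $R_k=(k^2-q^2)_+$, where $x_+=\max(x,0)$, and extensive
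numerical scans indicate that it minimizes $\nu$ \cite{litim}. It is not smooth enough for high orders of the
expansion. Other criteria rest on the length or the singularity of the flow \cite{functional}, on conformal
invariance \cite{conformal}, or on defects of the truncated coarse graining \cite{bonanno}.

Balog {\it et al.} \cite{balog} observed that the optimized exponents essentially alternate around their limit.
From the thresholds of the massive theory they argued for an expansion parameter between $1/9$ and $1/4$.
De Polsi and Wschebor \cite{dpw} refined this into an estimate of the optimal amplitude of the cutoff.

On the other hand, Morris \cite{morris} has shown that for a fixed cutoff the expansion diverges. For $C=e^{-y}$
this happens at two loops for high-point vertices, while $F_n$ and $\kappa_n$ converge with ratios $1/2$ and $2/3$
\cite{mt,morris}. For the other usual smooth cutoffs, he finds a factorial divergence of all two-loop vertices.
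He also shows that the leading large-order terms bracket their sum. These results concern a cutoff chosen once
and for all, whereas the PMS chooses a new one at each order \cite{stevenson}.

We define
\be
C_n(y)=(1-y)_+^{n+1},\qquad\hbox{\it i.e.}\qquad
R_k=Z_k\,q^2\,\frac{(1-y)_+^{n+1}}{1-(1-y)_+^{n+1}},\qquad\hbox{and}\qquad e_n=\binom{2n+1}{n}^{-1}.
\label{Cn}
\ee
For $n=0$ this is Litim's cutoff. Let $E_n[C]=(-1)^{n+1}(F_n[C]-1)$. Our results, for $n\ge1$, are the following.

{\it i}) {\it Sign of the error.} $E_n[C]>0$ for every admissible cutoff.

{\it ii}) {\it Exact PMS solution.} $F_n$ is stationary at $C_n$ in every differentiable family of admissible
cutoffs that contains $C_n$ as an interior point. Moreover,
\be
F_n[C_n]=1-(-1)^ne_n,\qquad \kappa_n[C_n]=1+(-1)^n\frac{e_n}{2(n+1)} .
\label{values}
\ee

{\it iii}) {\it Global optimum.} For $n=1,2,3$, every admissible cutoff satisfies $E_n[C]\ge e_n$, with equality
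only for $C_n$. This range of $n$ cannot be extended.

{\it iv}) {\it Limit on the convergence.} For all $n$ and every admissible cutoff,
\be
E_n[C]\ \ge\ \frac{e^{-n/6}}{9\,(n^2+15)\binom{2n}{n}} .
\label{lower}
\ee

The first values are listed in Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
order & cutoff $C_n$ & $F_n[C_n]$ & $\kappa_n[C_n]$ & sharp bound over all cutoffs & $F_n[e^{-y}]$\\
\hline
LPA & $(1-y)_+$ & $0$ & $3/2$ & $\kappa_0\ge3/2$ & $0$\\
$\partial^2$ & $(1-y)_+^2$ & $4/3$ & $11/12$ & $\eta\ge2\eps^2/81$ & $3/2$\\
$\partial^4$ & $(1-y)_+^3$ & $9/10$ & $61/60$ & $\eta\le\eps^2/60$ & $3/4$\\
$\partial^6$ & $(1-y)_+^4$ & $36/35$ & $279/280$ & $\eta\ge2\eps^2/105$ & $9/8$\\
\hline
\end{tabular}
\caption{Optimal cutoffs at order $\eps^2$. The exact values are $F=\kappa=1$, that is, $\eta=\eps^2/54$.}
\label{tab}
\end{table}

\section{The Local Potential Approximation}

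Here $F_0=0$ and $\kappa_0=2M_0T$. Integrating by parts gives $M_0=\int yh'dy$ and $T=3\int h^2h'dy/y$. Since
$h'\ge0$, the Cauchy-Schwarz inequality gives $M_0T/3\ge(\int hh'dy)^2=1/4$. Thus $\kappa_0\ge3/2$.

Equality requires $h/y$ to be constant wherever $h'>0$, which by continuity leaves only $C_0$. By
(\ref{exponents}), $\nu$ always lies above its exact value and is smallest for Litim's cutoff, in agreement with
\cite{litim}.

\section{Orders $\partial^2$, $\partial^4$ and $\partial^6$}

This section proves {\it iii}).

\subsection{Order $\partial^2$}

Here $F_1=3M_0N_0$. The bound is a case of an inequality of Sz.-Nagy \cite{nagy}:
\be
M_0N_0\ge\Big(\int_0^\infty\sqrt C\,|C'|\,dy\Big)^2=\frac49 .
\ee
Equality holds only if $C'\propto\sqrt C$, that is, for $C_1$. The optimal cutoff is therefore
$R_k=Z_k(k^2-q^2)_+^2/(2k^2-q^2)$.

For comparison, the two families $r=\alpha/(e^y-1)$ and $r=\alpha(1/y-1)_+$ of \cite{canet} give, respectively,
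\be
F_1=\frac{(\alpha+2)\ln\alpha}{2(\alpha-1)},\qquad F_1=\frac{(1+\alpha+\alpha^2)(\alpha-1-\ln\alpha)}{(1-\alpha)^2}.
\ee
Both equal $3/2$ at $\alpha=1$. They fall to about $1.37$ at $\alpha=3$ and $1.35$ at $\alpha=1/2$, respectively,
but neither reaches $4/3$.

\subsection{Order $\partial^4$}

We first set up a notation common to $n=2$ and $n=3$. Rescale $y$ so that $M_0=1/(n+2)$, the value for $C_n$,
and put
\be
D=C-C_n,\quad \psi=-D',\quad \delta=\int_0^\infty yD\,dy,\quad c=C(1),\quad I_j=\int_1^\infty(y-1)^jC\,dy .
\ee
Then $D(0)=0$, $\int_0^\infty D=0$ and $\int_0^1D=-I_0$, and $\psi=f\ge0$ for $y\ge1$. We expand
\be
N_j=N_j[C_n]+2Y_j+N_j[D],\qquad Y_j=\int_0^1y^jC_n^{(j+1)}D^{(j+1)}dy .
\ee
The moments of the probability density $f$ are $\int y^{j+1}f=(j+1)M_j$, so the Cauchy-Schwarz inequality gives
\be
M_1\ge\frac{M_0^2}{2},\qquad M_2\ge\frac{4M_1^2}{3M_0} .
\label{moments}
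\ee

Now let $n=2$. For $C_2$ one has $M_1=1/20$, $N_0=9/5$ and $N_1=3$. Integrating by parts gives $Y_0=6\delta-6I_1$
and $Y_1=6c+12I_0$. The terms linear in $\delta$ cancel in $F_2=3(M_0N_0-M_1N_1)$, and
\be
\frac3{10}-\frac{F_2}3=M_1\big(N_1[D]+12c+24I_0\big)+3I_1-\frac14N_0[D] .
\label{id2}
\ee
Since $M_1\ge1/32$, it suffices to prove
\be
\int_0^\infty\psi^2dy\le\frac18\int_0^\infty y\psi'^2dy+\frac32c+3I_0 .
\label{goal2}
\ee
We shall use $c+I_0\le M_0=1/4$.

On $[0,1]$, expand $\psi$ in the shifted Legendre polynomials $p_l$, with $p_l(1)=1$ and
$\int_0^1p_l^2=1/(2l+1)$. We have $\int_0^1\psi=-c$ and $\int_0^1(2y-1)\psi=-c-2I_0$. The components $l=0,1$
thus contribute to $\int_0^1\psi^2$ the amount
\be
c^2+3(c+2I_0)^2=4c^2+12I_0(c+I_0)\le c+3I_0 .
\ee
For the other components, write $\psi={\rm const}+\sum_{l\ge0}a_l(p_{l+1}-p_l)$. The polynomial $p_{l+1}-p_l$
vanishes at $y=1$ and is orthogonal to all degrees below $l$. One integration by parts then shows that the
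derivatives of these polynomials are orthogonal for the weight $y$, with squared norms $2(l+1)$. Therefore
\be
\sum_{l\ge2}\frac{(a_{l-1}-a_l)^2}{2l+1}\le\frac25a_1^2+\frac{24}{35}\sum_{l\ge2}a_l^2
\le\sum_{l\ge0}\frac{l+1}{4}a_l^2=\frac18\int_0^1y\psi'^2dy ,
\label{legendre}
\ee
strictly unless all the $a_l$ vanish.

On $[1,\infty)$ we have $\psi\ge0$ and $\int\psi=c$. Let $S=\int_1^\infty\psi'^2$. Then
$\psi^{3/2}\le\frac32\int_1^\infty\sqrt\psi\,|\psi'|\le\frac32\sqrt{cS}$, and
\be
\int_1^\infty\psi^2dy\le\Big(\frac94c^4S\Big)^{1/3}\le\frac S8+2c^2\le\frac18\int_1^\infty y\psi'^2dy+\frac c2 .
\ee
The middle step is the inequality of arithmetic and geometric means for $S/8$, $c^2$, $c^2$.

Adding the three estimates proves (\ref{goal2}), so $F_2\le9/10$. Equality forces $I_1=0$ in (\ref{id2}), so that
$C$ vanishes for $y\ge1$. It also forces $a_l=0$ in (\ref{legendre}). Then $\psi$ is constant on $[0,1]$ with zero
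integral, and $D=0$.

\subsection{Order $\partial^6$}

For $C_3$ one has $(M_0,M_1,M_2)=(\frac15,\frac1{30},\frac1{105})$ and
$(N_0,N_1,N_2)=(\frac{16}7,\frac{24}5,\frac{96}5)$. Put $x=M_1=\frac1{30}+\delta$, $\delta_2=\int y^2D$ and
$f_1=f(1)$. Integrating by parts gives
\be
Y_0=24\delta-12\delta_2+12I_2,\qquad Y_1=72\delta-24I_0-72I_1,\qquad Y_2=24f_1+96c+144I_0 .
\ee
Inserting these in $F_3=3(M_0N_0-M_1N_1+M_2N_2/4)$, we find
\begin{align}
\Phi&\equiv\frac{F_3}3-\frac{12}{35}={\cal Q}+{\cal R}-144\,\delta^2,\\
{\cal Q}&=\tfrac15N_0[D]-xN_1[D]+\tfrac14M_2N_2[D],\nonumber\\
{\cal R}&=M_2(12f_1+48c+72I_0)+x(48I_0+144I_1)+\tfrac{24}5I_2\ \ge0 .\nonumber
\end{align}
By (\ref{moments}), $x\ge1/50$ and $M_2\ge20x^2/3$. Let $\Delta=\partial_y\,y\,\partial_y$, and use the norm of
$L^2(0,\infty)$. Then $N_1[D]=-\int\psi\Delta\psi$ and $N_2[D]=\|\Delta\psi\|^2$, so
\be
{\cal Q}\ge\frac15\Big\|\psi+\frac{5x}2\Delta\psi\Big\|^2+\frac5{12}x^2\|\Delta\psi\|^2 .
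\label{Q}
\ee

We bound these norms by testing on $[0,1]$ against
\be
\pi_2=(y-1)\big(y-\tfrac14\big),\qquad \pi_3=(y-1)\big(y^2-\tfrac23y+\tfrac1{15}\big),\qquad
\int_0^1\pi_2^2=\frac1{80},\qquad \int_0^1\pi_3^2=\frac1{1575}.
\ee
For either polynomial, $\int_0^1\pi\Delta\psi=-\pi'(1)f_1+\int_0^1\psi\Delta\pi$. On the whole half-line,
$\int\psi=\int y\psi=0$ and $\int y^2\psi=2\delta$. Since $\Delta\pi_3=9y^2-\frac{20}3y+\frac{11}{15}$, we get
\be
\int_0^1\pi_3\Delta\psi\,dy=18(\delta-\zeta),\qquad \zeta=\frac{f_1}{45}+\frac{23c}{135}+\frac{17I_0}{27}+I_1\ge0 .
\ee
The second term of (\ref{Q}) is thus at least ${\cal A}(\delta-\zeta)^2$, with ${\cal A}=212625\,x^2$.

{\it Case $\delta<0$.} We have $\pi_2'(1)>0$, and $\pi_2+\frac{5x}2\Delta\pi_2$ is a monic quadratic, positive for
$y\ge1$. Hence $\int_0^1\pi_2(\psi+\frac{5x}2\Delta\psi)\le2\delta$, and the first term of (\ref{Q}) is at least
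$64\delta^2$. Since ${\cal A}\ge212625/2500>85$, we obtain $\Phi\ge(64+85-144)\delta^2>0$.

{\it Case $\delta>0$.} Now $x>1/30$. Let ${\cal B}=\min(1500x^2,144x)$. We compare the coefficients in
\be
{\cal R}\ge80x^2f_1+320x^2c+(480x^2+48x)I_0+144xI_1
\ee
with those of $\zeta$, using ${\cal B}\le750x^2+72x$ for the coefficient of $I_0$. This shows that
${\cal R}\ge{\cal B}\zeta$. Next,
\be
{\cal A}(\delta-\zeta)^2+{\cal B}\zeta\ge\frac{\delta^2}{1/{\cal A}+\delta/{\cal B}} .
\ee
This is obvious for $\zeta\ge\delta$. For $\zeta<\delta$ it follows from $\zeta\ge\zeta^2/\delta$ and the
Cauchy-Schwarz inequality. If ${\cal B}=1500x^2$, the denominator is at most
$(x-\frac1{40})/(1500x^2)\le\frac1{150}$. If ${\cal B}=144x$, it equals
$\frac1{144}+\frac1{\cal A}-\frac1{4320x}<\frac1{144}$. In both cases $\Phi>0$.

{\it Case $\delta=0$.} Then $\Phi\ge{\cal Q}\ge0$, and (\ref{Q}) vanishes only for $\psi=0$.

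Thus $F_3\ge36/35$, with equality only for $C_3$.

\subsection{Beyond order $\partial^6$}

For $n\ge4$, consider the one-sided deformation $(1-\alpha)C_n+\alpha A$ with small $\alpha\ge0$. Here $A$ is a
smooth step that decreases from $1$ to $0$ over an interval of small width $\sigma$ containing $y=1$. These
cutoffs are admissible.

The first variation of $N_{n-1}$ contains a nonzero multiple of $\int_0^1y^{n-1}(1-y)A^{(n)}dy$, which equals
$A^{(n-2)}(1)+O(\sigma^{3-n})$. All other contributions to the variation of $F_n$ are $O(\sigma^{3-n})$. Now
$A^{(n-2)}(1)$ is of order $\sigma^{2-n}$, and for $n\ge4$ it takes either sign according to the position of the
step. So $C_n$ is no longer the global optimum. Eq.~(\ref{lower}) limits what can be gained by leaving it.

\section{Arbitrary order of the derivative expansion}

\subsection{Accuracy of the PMS solution}

We prove {\it i}). Let $J(\xi)=J_0(2\sqrt\xi)=\sum_j(-\xi)^j/j!^2$ and
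\be
\hat f(s)=\int_0^\infty f(y)J(sy)\,dy .
\ee
This is the Fourier transform of a radial function in a plane, so it is unitary on $L^2(0,\infty)$. With a complex
coordinate $z$ in that plane, $\partial_{\bar z}^jf(|z|^2)=z^jf^{(j)}(|z|^2)$. Plancherel's theorem then gives
$N_j=\int s^j\hat f^2ds$ for $j<n$.

From $(\xi J')'=-J$ we also get $-\hat f'(s)=\int C(y)J(sy)\,dy$. Since $\hat f(0)=1$ and $\hat f(\infty)=0$,
\be
3\int_0^\infty ds\,\hat f(s)^2\int_0^\infty dy\,C(y)J(sy)=-3\int_0^\infty\hat f^2\hat f'\,ds=1 .
\ee
Eq.~(\ref{F}) is the same double integral with $J$ replaced by its first $n$ Taylor terms. Therefore
\be
E_n=3\int_0^\infty\hat f(s)^2\,W(s)\,ds,\qquad W(s)=\int_0^\infty C(y)\rho_n(sy)\,dy,\qquad
\rho_n(\xi)=(-1)^n\Big[J(\xi)-\sum_{j<n}\frac{(-\xi)^j}{j!^2}\Big].
\label{error}
\ee
We have $\rho_1=1-J\ge\xi/[2(1+\xi)]$, because $J\le1-\xi+\xi^2/4$ for $\xi\le1$ and $J\le1/2$ for $\xi\ge1$.
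Also $(\xi\rho_{n+1}')'=\rho_n$, that is, $\rho_{n+1}(\xi)=\int_0^\xi\ln(\xi/\xi')\rho_n(\xi')\,d\xi'$. By induction,
\be
\rho_n(\xi)\ge\frac{\xi^n}{2\,n!^2\,(1+\xi)} .
\label{rho}
\ee
Hence $E_n>0$.

So every cutoff overestimates $\eta$ at orders $\partial^2,\partial^6,\dots$ and underestimates it at orders
$\partial^4,\partial^8,\dots$ In any family, the most accurate member is the one with the lowest $\eta$ for odd
$n$, and the highest for even $n$. When this member is an interior point, it is a PMS solution. The same rule
chooses among several PMS solutions, and it needs no knowledge of the exact value.

\subsection{The exact PMS solution}

We prove the part of {\it ii}) that concerns $F_n$. Let $C_\alpha$ be an admissible family with $C_{\alpha_0}=C_n$
at an interior point $\alpha_0$. Differentiability means that $\delta C=\partial_\alpha C_\alpha|_{\alpha_0}$ has
the admissible smoothness and can be taken under the integrals.

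Clearly $\delta C(0)=0$. For $y\ge1$, the function $\alpha\mapsto C_\alpha(y)\ge0$ has its minimum at $\alpha_0$,
so $\delta C=0$ there. The first $n-1$ derivatives of $\delta C$ then vanish at $y=1$. We may integrate by parts
without boundary terms, and (\ref{Lj}) gives
\be
\delta F_n=3\int_0^1\delta C\,(K+2LX)\,dy,\qquad K(y)=\sum_{i<n}\frac{(-y)^i}{i!^2}N_i .
\ee
We have used $L^{n+1}G=0$ on $(0,1)$, where $G$ is a polynomial of degree $n$. Explicitly, with $m=n+1$,
\be
G=\sum_{a=0}^n(-1)^a\binom m{a+1}y^a,\qquad M_j=\frac{j!\,m!}{(m+j+1)!},\qquad
N_i=\frac{m!^2\;i!\,(2m-2i-2)!}{(m-i-1)!^2\,(2m-i-1)!} .
\ee
The coefficient of $y^i$ in $2LX$ is
\be
-\frac{2(-1)^im!^2}{i!\,(i+1)!}\sum_{j=0}^{m-i-2}\frac{(-1)^j(i+j+1)!}{j!\,(m+j+1)!\,(m-i-j-2)!} .
\ee
The Chu-Vandermonde formula ${}_2F_1(-p,b;c;1)=(c-b)_p/(c)_p$ \cite{aar}, with $p=m-i-2$, $b=i+2$ and $c=m+2$,
evaluates the sum as
\be
\frac{(i+1)!\,(2m-2i-3)!}{(m-i-2)!\,(m-i-1)!\,(2m-i-1)!} .
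\ee
The coefficient is therefore $-(-1)^iN_i/i!^2$. We conclude that
\be
K+2LX=0\qquad\hbox{on }(0,1),
\label{EL}
\ee
so $C_n$ is stationary.

To find the stationary value, integrate $N_j$ by parts $j+1$ times, keeping the boundary term at $y=0$:
\be
(-1)^jN_j=-j!\,C^{(j+1)}(0)+\int_0^1C\,L^{j+1}G\,dy .
\ee
Multiply by $M_j/j!^2$ and sum over $j<n$. Using (\ref{EL}) and $\int CK=F_n/3$, we get
\be
\frac{F_n}3=\sum_{j<n}s_j-\frac{F_n}6,\qquad s_j=(-1)^j\binom{2m}{m+j+1}\Big/\binom{2m}m .
\ee
The expansion of $(1-1)^{2m}=0$ shows that $\sum_{j=0}^ns_j=1/2$. Hence $F_n=1-2s_n=1-(-1)^ne_n$.

\subsection{The exponents $\nu$ and $\omega$}

We now evaluate (\ref{kappa}) for $C_n$. One has $X(0)=\sum_{j=0}^ns_j=1/2$, so integrating (\ref{EL}) gives
\be
2X=1+\sum_{j=1}^nj\,b_jy^j\qquad\hbox{on }(0,1).
\ee
The first sum in (\ref{kappa}) is then $\int_0^1(2X-1)(1-h^2)\,dy/y$. At $y=1$, the distribution $X$ contains
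derivatives of the delta function of order at most $n-2$. Since $1-h^2$ vanishes there to order $n+1$, we may
replace $yG^2=h^2/y$ by $1/y$ in these terms, as well as for $y>1$. It follows that
\be
\kappa_n=\int_0^1\frac{h^2}y\,dy+\lim_{z\to0^+}\Big[2\tilde X(z)-\frac1z\Big],\qquad
\tilde X(z)=\int_0^\infty y^{z-1}X\,dy .
\label{kappa2}
\ee
The first integral is $2H_m-H_{2m}$, where $H_m$ is the harmonic number.

For $0<z<1$, the Mellin transform of $L^jG$ is $-m!\,\Gamma(z-1)(z-1)\cdots(z-j)/\Gamma(z+m-j)$. For $j=0$ this is
a beta integral. For $j\ge1$ it follows from (\ref{Lj}) at large $z$, and then by analytic continuation. Thus
\be
\tilde X(z)=\frac{m!^2\,\Gamma(1+z)}{z(1-z)}\sum_{j=0}^{m-1}\binom{z-1}j\frac1{(m+j+1)!\,\Gamma(z+m-j)} .
\ee
Extended to all $j\ge0$, the sum is proportional to ${}_2F_1(1-z,1-z-m;m+2;1)$. By Gauss's formula \cite{aar} it
equals
\be
\frac{\Gamma(2m+2z)}{\Gamma(m+z)\,\Gamma(m+1+z)\,\Gamma(2m+1+z)} .
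\ee
To first order in $z$, the added terms $j=m+l$ sum to
\be
(-1)^mz\sum_{l\ge0}\frac{l!}{(2m+l+1)!}=\frac{(-1)^mz}{2m\,(2m)!} .
\ee
Subtracting them and expanding at $z=0$, we obtain
\be
2\tilde X(z)=\frac1z+1+H_{2m}-2H_m+\frac{(-1)^n}{m\binom{2m}m}+O(z).
\ee
The harmonic numbers cancel in (\ref{kappa2}), which completes the proof of (\ref{values}). By (\ref{exponents}),
the cutoff $C_n$ gives
\be
\frac1\nu=2-\frac\eps3-\Big[19+(-1)^n\frac{8-n}{n+1}\,e_n\Big]\frac{\eps^2}{162},\qquad
\omega=\eps-\Big[17+(-1)^n\frac{n+10}{n+1}\,e_n\Big]\frac{\eps^2}{27}.
\ee
Since $e_n\sim\frac12\sqrt{\pi n}\;4^{-n}$, the cutoffs selected by $\eta$ make all three exponents converge with
ratio $1/4$. We do not claim that they are stationary for $\nu$ or $\omega$.

\subsection{The best possible rate of convergence}

It remains to prove {\it iv}). Put $a=\binom{2n}ne^{n/6}$, and rescale $y$ so that
$\mu\equiv\int y^nf=nM_{n-1}=1/(3a)$. Let $y_0=(\mu/2)^{1/n}$, so that $1/y_0=(6a)^{1/n}\le15$. Since $C\le1$, we
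have $\int_{y_0}^\infty y^{n-1}C\,dy\ge\mu/(2n)$. With (\ref{rho}) this gives
\be
W(s)\ge\frac{\mu\,s^n}{4n\,n!^2\,(s+15)} .
\label{W}
\ee

We now build a test function that is close to $1$ where $f$ has its weight, and whose transform is small in the
norm defined by $1/W$. Let $x_0=(n+1)/2$, $\gamma=(n+1)/[6n^2(3n+1)]$ and
\be
v(z)=e^{\gamma z(z+x_0)(z+2x_0)},\qquad
\Psi(y)=\frac1{2\pi i}\int_{{\rm Re}\,z=-1/2}y^z\binom{z+n}n\frac{v(z)}{-z}\,dz .
\ee
For $z=x-x_0+i\tau$ one has $|v|=\exp[\gamma x(x^2-x_0^2-3\tau^2)]$.

Move the contour to ${\rm Re}\,z=n$. The pole at $z=0$ contributes $1$. On the new line,
\be
|v|\le\exp\Big[\frac n6+\frac13-\frac{\tau^2}{4n}-\frac{\tau^2}{4n^2}\Big],\qquad
\Big|\binom{z+n}n\Big|\le\binom{2n}ne^{\tau^2/(4n)},
\ee
the second bound because $\sum_{l=1}^n(n+l)^{-2}\le1/(2n)$. Using $|z|\ge n$, we find
$|\Psi-1|\le e^{1/3}\pi^{-1/2}a\,y^n\le a\,y^n$. By Parseval's identity,
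\be
\int\hat f\,\hat\Psi\,ds=\int f\Psi\,dy\ge1-a\mu=\frac23 .
\label{test}
\ee

The transform of $y^z$ is $s^{-1-z}\Gamma(1+z)/\Gamma(-z)$, so
\be
\hat\Psi(s)=\frac1{2\pi i}\int_{{\rm Re}\,z=-1/2}s^{-1-z}\,\frac{\Gamma(z+n+1)}{n!\,\Gamma(1-z)}\,v(z)\,dz .
\ee
The factor multiplying $s^{-1-z}$ is analytic, and uniformly $O(1/|\tau|)$, in the strip
$-x_0\le{\rm Re}\,z\le-1/2$. We may thus apply the Plancherel theorem for the Mellin transform on any line of
this strip. On ${\rm Re}\,z=-x_0$ this factor has modulus $1/(n!\,|z|)$. On ${\rm Re}\,z=-n/2$ its modulus is at
most $e^{-3\gamma\tau^2/2}/n!$. Since $\gamma\ge1/(18n^2)$, we obtain
\be
\int\hat\Psi^2s^{-n}ds=\frac1{(n+1)\,n!^2},\qquad
\int\hat\Psi^2s^{1-n}ds\le\frac1{n!^2\sqrt{12\pi\gamma}}\le\frac n{n!^2} .
\ee
Together with (\ref{W}), these give $\int\hat\Psi^2/W\le12a(n^2+15)$. Finally, (\ref{error}), (\ref{test}) and the
Cauchy-Schwarz inequality yield
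\be
E_n\ge\frac{3\,(2/3)^2}{12a(n^2+15)}=\frac1{9a(n^2+15)},
\ee
which is (\ref{lower}).

Let $E_n^*$ be the infimum of $E_n$ over all admissible cutoffs. Combining {\it ii}) and {\it iv}),
\be
0.211<\frac{e^{-1/6}}4\le\liminf_{n\to\infty}(E_n^*)^{1/n}\le\limsup_{n\to\infty}(E_n^*)^{1/n}\le\frac14 .
\ee
At this order in $\eps$, the value $1/4$ proposed in \cite{balog,dpw} is thus achieved, and $1/9$ is impossible.

\section{Conclusion}

At order $\eps^2$, the agreement between minimal sensitivity and accuracy found in \cite{canet} holds for $\eta$
in every family of cutoffs and at every order of the derivative expansion, in the sense of section VII A. The
floors and ceilings conjectured in \cite{balog} exist for this exponent. We have determined them, with the
cutoffs that reach them, at orders $\partial^2$, $\partial^4$ and $\partial^6$. The same cutoffs solve the PMS at
all orders, and they improve the two-loop convergence ratios from $1/2$ and $2/3$ to $1/4$.

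Our statements concern the $\eps^2$ coefficients at fixed order $n$. They do not contradict the divergences found
in \cite{morris} for higher vertices and at three loops. Nor do they cover schemes modeled on dimensional
regularization \cite{fdr}, which do not come from an admissible cutoff.

The extension to $d=3$ remains open. In Table III of \cite{balog}, the most accurate cutoff in the LPA and at
orders $\partial^2$ and $\partial^4$ is $R_k\propto(1-y)_+^{n+1}$, which vanishes at $y=1$ with the same power as
$C_n$. The error on $\eta$ also has the sign given by {\it i}) at orders $\partial^2$ and $\partial^4$. At order
$\partial^6$, however, it has the opposite sign for three of the four families tested there, so {\it i}) does not
carry over literally to $\eps=1$. The cutoffs (\ref{Cn}), multiplied by an adjustable amplitude, are natural
candidates for the next three-dimensional computations.

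\end{document}
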